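\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\title[Universality of metric spaces]
{Short proofs of the Kojman--Shelah theorems on universal metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three results of Kojman and Shelah on almost
isometric embeddings:
\begin{enumerate}
\item One countable metric space is universal for all countable ones.
\item For regular uncountable $\lambda$, consistently
$\lambda^+<2^{\aleph_0}$ and the separable metric spaces of cardinality
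$\lambda$ have a universal family with $\lambda^+$ members.
\item For regular $\lambda$ with $\aleph_1<\lambda<2^{\aleph_0}$, it takes
at least continuum many metric spaces of cardinality $\lambda$ to contain
even bi-Lipschitz copies of all ultrametric spaces of that cardinality.
\end{enumerate}
The embeddings in (1) and (2) are small Lipschitz perturbations of the
identity of $C[0,1]$. The examples in (3) are the powers of one
ultrametric.
\end{abstract}

\maketitle

\section{Introduction}

Kojman and Shelah \cite{KS} discovered that, below the continuum,
universality for almost isometric embeddings depends on separability.
Separable spaces of a regular cardinality $\lambda>\aleph_1$ may have a
small universal family, and general metric spaces of that cardinality
never do. We give simpler proofs of both halves of this theorem. Section
\ref{prelim} contains two facts about finite Lipschitz maps, and the
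countable universal space is read off from the first of them in Section
\ref{countable}.

Section \ref{forcing} treats separable spaces. We keep the plan of
\cite[Section 5]{KS}: a ccc forcing adds one space which receives all old
spaces, an almost disjoint family keeps the embeddings apart, and the
forcing is iterated $\lambda^+$ times. What changes is the forcing. In
\cite{KS} it builds the metric of the new space, and the proof of the chain
condition takes eleven normalizations, an amalgamation by shortest paths
and a case analysis of the resulting distances. We place all spaces in one
Banach space and keep track only of the vector by which each point is
moved. Two nearby points can then be moved by the same vector, which
preserves their distance exactly, and no metric has to be amalgamated.

Section \ref{club} treats general spaces. As in \cite[Section 6]{KS}, we
measure the distances from a point to initial segments of a space along a
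club guessing sequence, a method that originates in \cite{KSorders}. The
estimate for these distances is theirs. They construct a space for each
infinite subset of $\omega$ by transfinite recursion, and decode the subset
by comparing ratios of distances with two thresholds. We use one explicit
set of sequences with distances $t^n$, and recover the parameter $t$ by
taking $n$-th roots.

The closest later work known to us is by Geschke and Kojman \cite{GK}. They
study almost isometries inside separable Banach spaces and Urysohn's space,
and show that a single universal separable space of cardinality $\aleph_1$
is consistent with the failure of CH. This improves the number of spaces in
(2), but concerns only $\lambda=\aleph_1$. Schilhan and Weinert \cite{SW}
make a related use of almost disjoint families to control the values of
generic entire functions. Perturbing the identity by a contraction is a
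classical device, and metric spaces made of increasing sequences of
ordinals go back to Stone \cite{Stone}.

Besides textbook set theory we quote two results. One is the universality
of $C[0,1]$. The other is Baumgartner's model with a large almost disjoint
family, which is also the starting point in \cite{KS}; we need it only for
$\lambda>\aleph_1$. No lemma of \cite{KS} is assumed.

\section{Definitions and two facts about Lipschitz maps}\label{prelim}

\begin{definition}
\begin{enumerate}
\item A map $f$ between metric spaces is \emph{$K$-bi-Lipschitz} if
$K^{-1}d(x,y)\le d(f(x),f(y))\le Kd(x,y)$ for all $x,y$.
\item $X$ \emph{embeds almost isometrically} into $Y$ if a
$K$-bi-Lipschitz map $X\to Y$ exists for every $K>1$.
\item A map $g$ is \emph{$\e$-Lipschitz} if $d(g(x),g(y))\le\e d(x,y)$ for
all $x,y$, and \emph{strictly} so if the inequality is strict whenever
$x\ne y$.
\end{enumerate}
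\end{definition}

Let $Z$ be the real Banach space $C[0,1]$. By the theorem of Banach and
Mazur \cite[Chapter XI]{Banach}, every separable metric space is isometric
to a subset of $Z$. Let $D$ be the countable dense subgroup of $Z$ formed
by the polynomials with rational coefficients. A \emph{basic ball} is an
open ball with center in $D$ and positive rational radius.

If $g$ is an $\e$-Lipschitz map from a subset of a normed space into that
space, and $\e<1$, then by the triangle inequality
\begin{equation}\label{perturb}
x\mapsto x+g(x)\quad\text{is $(1-\e)^{-1}$-bi-Lipschitz.}
\end{equation}
In the next two facts $\e>0$, and all maps are partial maps from $Z$ to
$Z$.

\begin{fact}\label{extend}
Let $g$ be finite and strictly $\e$-Lipschitz, and let $x\notin\dom g$. The
set of $v\in Z$ for which $g\cup\{(x,v)\}$ is strictly $\e$-Lipschitz is
open and nonempty.
\end{fact}

\begin{proof}
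We may assume $g\ne\emptyset$. The set is a finite intersection of open
balls. Choose $0<\eta<\e$ such that $g$ is $\eta$-Lipschitz, and define
$v\in Z$ by McShane's formula \cite{McShane}:
\[
v(r)=\min_{y\in\dom g}\bigl(g(y)(r)+\eta\|x-y\|\bigr)\qquad(0\le r\le1).
\]
For $y,y'\in\dom g$ we have
\[
g(y')(r)+\eta\|x-y'\|\ge g(y)(r)-\eta\|y-y'\|+\eta\|x-y'\|
\ge g(y)(r)-\eta\|x-y\|.
\]
Hence $\|v-g(y)\|\le\eta\|x-y\|<\e\|x-y\|$ for every $y\in\dom g$.
\end{proof}

\begin{fact}\label{classes}
Let $R\su Z$ be countable. The finite strictly $\e$-Lipschitz maps with
values in $R$ can be divided into countably many classes so that the union
of two maps from one class is a strictly $\e$-Lipschitz map.
\end{fact}

\begin{proof}
Given such a map $g$, with distinct arguments $x_1,\dots,x_n$, choose basic
balls $B_k\ni x_k$ so small that
\[
\|g(x_k)-g(x_l)\|<\e\|x-y\|\qquad(k\ne l,\ x\in B_k,\ y\in B_l).
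\]
In particular the balls are disjoint. The step function with constant value
$g(x_k)$ on $B_k$ is strictly $\e$-Lipschitz and extends $g$. Only
countably many step functions arise, and we classify the maps by the step
function chosen for them.
\end{proof}

\section{Countable spaces}\label{countable}

\begin{theorem}
Every countable metric space embeds almost isometrically into $D$.
\end{theorem}

\begin{proof}
Let $X\su Z$ be countable and $0<\e<1$. Each set $D-x$ is dense. So Fact
\ref{extend} lets us define, one point at a time, a strictly $\e$-Lipschitz
map $g$ on $X$ with $x+g(x)\in D$ for all $x\in X$. Apply \eqref{perturb}.
\end{proof}

\section{A consistency result for separable spaces on
$\lambda<2^{\aleph_0}$}\label{forcing}

Fix an uncountable cardinal $\lambda$ and a regular cardinal
$\theta>\lambda^+$. We shall force over a model of the following statement.

\medskip
\noindent $(*)$ \emph{$2^{\aleph_0}=2^\lambda=\theta$, and there are sets
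$A_\alpha\su\lambda$ of cardinality $\lambda$, for $\alpha<\theta$, any two
of which have countable intersection.}
\medskip

For $\lambda=\aleph_1$ such a model is easy to obtain from GCH. Add
$\theta$ Cohen subsets of $\omega_1$ with countable conditions. The tree
$2^{<\omega_1}$ then has $\aleph_1$ nodes and $\theta$ cofinal branches,
which serve as the sets $A_\alpha$. Then add $\theta$ Cohen reals. For
larger $\lambda$ we use Baumgartner's construction.

\begin{theorem}[\cite{Baumgartner}; see {\cite[Proposition 4.1]{SW}}]
\label{ad}
Under GCH there is a forcing extension with the same cardinals and
cofinalities in which $(*)$ holds, even with finite intersections.
\end{theorem}

The proposition in \cite{SW} gives $2^{\aleph_0}=2^{<\theta}=\theta$ and
$\theta$ functions in $\prod_{\xi<\theta}\max(|\xi|,\aleph_0)$, any two of
which agree at finitely many places. The graphs of their restrictions to
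$\lambda$ are the required subsets of $\lambda\times\lambda$.

\begin{theorem}\label{consistency}
If $(*)$ holds, then in some ccc extension $2^{\aleph_0}=\theta$ and there
are separable metric spaces $M_\beta$ $(\beta<\lambda^+)$ of cardinality
$\lambda$ such that each separable metric space of cardinality $\lambda$
embeds almost isometrically into some $M_\beta$.
\end{theorem}

This gives (2) of the abstract, and $\lambda$ need not be regular. For
$\lambda=\aleph_1$ and $\theta=\aleph_3$ we get a universal family of
$\aleph_2$ spaces with $2^{\aleph_0}=\aleph_3$.

We first describe one step of the iteration. Assume $(*)$. Since
$|Z|^\lambda=\theta$, we can list as $(X_\alpha,\e_\alpha)$,
$\alpha<\theta$, all pairs consisting of a subset of $Z$ of cardinality
$\lambda$ and a rational in $(0,1)$. Index each of these subsets, without
repetitions, as
\[
X_\alpha=\{x^\alpha_\xi:\xi\in A_\alpha\},
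\]
and put $I=\{(\alpha,\xi):\alpha<\theta,\ \xi\in A_\alpha\}$. The new space
will be the union of generic cosets $z_\xi+D$, $\xi<\lambda$. The
$\alpha$-th embedding will send $x^\alpha_\xi$ to a point
$z_\xi+s(\alpha,\xi)$ of the $\xi$-th coset.

Let $u\su\lambda$, let $z=\langle z_\xi:\xi\in u\rangle\in Z^u$, and let
$s$ be a partial function from $I\cap(\theta\times u)$ to $D$. The
displacement of the $\alpha$-th embedding is the partial map
\begin{equation}\label{displacement}
g^{s,z}_\alpha(x^\alpha_\xi)=z_\xi+s(\alpha,\xi)-x^\alpha_\xi
\qquad\bigl((\alpha,\xi)\in\dom s\bigr).
\end{equation}
Say that $z$ \emph{solves} $s$ if $g^{s,z}_\alpha$ is strictly
$\e_\alpha$-Lipschitz for every $\alpha$.

\begin{definition}
A condition of the forcing $Q$ is a pair
$(s,\langle B_\xi:\xi\in u\rangle)$ such that:
\begin{enumerate}
\item $u\su\lambda$ is finite and each $B_\xi$ is a basic ball;
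\item $s$ is a finite partial function from $I\cap(\theta\times u)$ to $D$;
\item every $z\in\prod_{\xi\in u}B_\xi$ solves $s$.
\end{enumerate}
A condition is extended by enlarging $s$ and $u$ and shrinking the balls.
\end{definition}

Clearly $|Q|=\theta$. For finite $s$ and $u$, solving $s$ means satisfying
finitely many strict inequalities, so the solutions form an open subset of
$Z^u$. Thus one solution is enough to make a condition:

\medskip
\noindent $(**)$ \emph{If $s,u$ are finite and $z\in Z^u$ solves $s$, then
$(s,\langle B_\xi:\xi\in u\rangle)\in Q$ for all sufficiently small basic
balls $B_\xi\ni z_\xi$.}

\begin{lemma}[Density]\label{density}
The following sets are dense in $Q$:
\begin{enumerate}
\item for $\xi<\lambda$ and $r>0$, the conditions in which $\xi\in u$ and
$B_\xi$ has radius less than $r$;
\item for $(\alpha,\xi)\in I$, the conditions in which
$(\alpha,\xi)\in\dom s$.
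\end{enumerate}
\end{lemma}

\begin{proof}
A new $\xi$ can be added to $u$ with any basic ball, and balls can always
be shrunk. This proves (1). For (2), take a condition with $\xi\in u$ and
$(\alpha,\xi)\notin\dom s$, and pick $z$ in the product of its balls. By
Fact \ref{extend}, $g^{s,z}_\alpha$ has a strictly $\e_\alpha$-Lipschitz
extension to $x^\alpha_\xi$ whose new value lies in the dense set
$z_\xi+D-x^\alpha_\xi$. So we can define $s(\alpha,\xi)\in D$ in such a way
that $z$ remains a solution. Apply $(**)$.
\end{proof}

\begin{lemma}\label{generic}
$Q$ adds a separable metric space $M$, with $|M|\le\lambda$, into which
every $X_\alpha$ embeds almost isometrically.
\end{lemma}

\begin{proof}
Let $G$ be generic. In $V[G]$ let $\hat Z$ be the completion of the ground
model space $Z$. It is a Banach space in which $D$ is dense. By Lemma
\ref{density}, the first coordinates of the conditions in $G$ unite to a
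function $s:I\to D$, and for each $\xi<\lambda$ the closures in $\hat Z$ of
the balls $B_\xi$ occurring in $G$ have a unique common point $z_\xi$. Put
$M=\bigcup_{\xi<\lambda}(z_\xi+D)$.

Define $g^{s,z}_\alpha:X_\alpha\to\hat Z$ by \eqref{displacement}. Given
distinct $\xi,\zeta\in A_\alpha$, some condition in $G$ specifies both
$s(\alpha,\xi)$ and $s(\alpha,\zeta)$. The corresponding strict inequality
holds throughout its $B_\xi\times B_\zeta$, so the weak inequality holds at
$(z_\xi,z_\zeta)$. Hence $g^{s,z}_\alpha$ is $\e_\alpha$-Lipschitz. By
\eqref{perturb}, $x^\alpha_\xi\mapsto z_\xi+s(\alpha,\xi)$ is a
$(1-\e_\alpha)^{-1}$-bi-Lipschitz map of $X_\alpha$ into $M$. Finally, each
set was listed with arbitrarily small $\e_\alpha$.
\end{proof}

\begin{lemma}\label{ccc}
$Q$ satisfies the countable chain condition.
\end{lemma}

\begin{proof}
Let $p_i=(s_i,\langle B^i_\xi:\xi\in u_i\rangle)$, $i<\omega_1$, be
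conditions, and let $w_i$ be the finite set of first coordinates of pairs
in $\dom s_i$. After passing to an uncountable subfamily we have:
\begin{enumerate}
\item[(a)] the $u_i$ and the $w_i$ form $\Delta$-systems, with roots $u$
and $w$;
\item[(b)] $s_i\rest(w\times u)$ and $\langle B^i_\xi:\xi\in u\rangle$ do
not depend on $i$;
\item[(c)] no $\xi\in u_i\sm u$ lies in two of the sets $A_\alpha$,
$\alpha\in w$.
\end{enumerate}
Indeed, there are countably many possibilities in (b), and (c) excludes
only countably many ordinals from the pairwise disjoint sets $u_i\sm u$.

Choose one sequence $z$, indexed by $\bigcup_iu_i$, such that
$z_\xi\in B^i_\xi$ whenever $\xi\in u_i$, and
\[
z_\xi\in x^\alpha_\xi+D\quad\text{whenever $\alpha\in w$ and
$\xi\in A_\alpha\sm u$.}
\]
This is possible because each $z_\xi$ is required to lie in one ball, by
(a) and (b), and in at most one coset of the dense group $D$, by (c). Then
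$z$ solves every $s_i$. For $\alpha\in w$, all the maps $g^{s_i,z}_\alpha$
take their values in the countable set
\[
R_\alpha=D\cup\bigcup_{\xi\in u\cap A_\alpha}(z_\xi-x^\alpha_\xi+D).
\]
As $w$ is finite, Fact \ref{classes} gives $i\ne j$ such that
$g^{s_i,z}_\alpha\cup g^{s_j,z}_\alpha$ is a strictly $\e_\alpha$-Lipschitz
map for every $\alpha\in w$. The same holds for $\alpha\notin w$, since one
of the two maps is then empty. By (a) and (b), $s_i\cup s_j$ is a function,
and we have shown that $z\rest(u_i\cup u_j)$ solves it. Now $(**)$ gives a
common extension of $p_i$ and $p_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{consistency}]
Iterate with finite supports for $\lambda^+$ steps. At stage $\beta$ use
the forcing $Q$ of the current model, always with the same sets $A_\alpha$,
and let $M_\beta$ be the space it adds. Inductively, each initial part of
the iteration, and the whole of it, is ccc and has a dense subset of
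cardinality at most $\theta$. Since $\theta^\lambda=\theta$, counting names
shows that $(*)$ holds at every stage and at the end.

In the final model, a separable metric on $\lambda$, together with an
enumeration of a countable dense set, is coded by a subset of $\lambda$. By
the chain condition this subset appears at some stage $\beta<\lambda^+$.
There the space is isometric to a subset of $Z$, so by Lemma \ref{generic}
it embeds almost isometrically into $M_\beta$. Each $M_\beta$ receives an
injection from $\lambda$, and so has cardinality exactly $\lambda$.
\end{proof}

\section{Non-separable spaces of regular cardinality}\label{club}

In this section $\lambda>\aleph_1$ is regular. (Regularity is assumed in
the discussion and the proof in \cite[Section 6]{KS}, although the
statement of the theorem there omits the word.)

\begin{theorem}\label{nonuniversal}
There are ultrametric spaces $U_t$ $(0<t<1)$ of cardinality $\lambda$ such
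that for every metric space $Y$ of cardinality $\lambda$ the set
\[
T(Y)=\{t: U_t\text{ has a bi-Lipschitz embedding into }Y\}
\]
has cardinality at most $\lambda$. Consequently, if
$\kappa,\lambda<2^{\aleph_0}$ and $Y_i$ $(i<\kappa)$ are metric spaces of
cardinality $\lambda$, then some $U_t$ has no bi-Lipschitz embedding into
any $Y_i$.
\end{theorem}

We need a weak form of Shelah's club guessing \cite{CA}, and include the
standard proof.

\begin{lemma}[Shelah]\label{guess}
There is a family $L$ of at most $\lambda$ subsets of $\lambda$, each of
order type $\omega$, such that every club of $\lambda$ includes a member of
$L$.
\end{lemma}

\begin{proof}
For each $\delta<\lambda$ of cofinality $\omega$ fix a cofinal
$c_\delta\su\delta$ of order type $\omega$. If $\delta$ is a limit point of
a club $E$, then
\[
c^E_\delta=\{\sup(E\cap\gamma):\gamma\in c_\delta\}\sm\{0\}
\]
is a subset of $E$ of order type $\omega$. Let $L_E$ be the family of these
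sets. If no $L_E$ is as required, there is a decreasing sequence of clubs
$E_i$, $i<\omega_1$, such that $E_{i+1}$ includes no member of $L_{E_i}$.
As $\lambda>\aleph_1$, their intersection is a club; let $\delta$ be a
limit point of it of cofinality $\omega$. For each of the countably many
$\gamma\in c_\delta$, the ordinals $\sup(E_i\cap\gamma)$ are nonincreasing
in $i$, hence eventually constant. So for large $i$ we have
$c_\delta^{E_i}=c_\delta^{E_{i+1}}\su E_{i+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniversal}]
Let $U\su\lambda^\omega$ consist of the increasing enumerations of the
members of $L$ and all eventually zero sequences. Then $|U|=\lambda$. Let
$U_t$ be $U$ with the ultrametric in which two sequences that first differ
at place $n$ have distance $t^n$.

Let $Y=(\lambda,d)$, and write $Y_\alpha$ for the subspace
$\{y:y<\alpha\}$. Suppose $f:U_t\to Y$ is $K$-bi-Lipschitz. Closing under
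witnesses, we find a club $E$ of nonzero ordinals $\alpha<\lambda$ such
that:
\begin{enumerate}
\item[(a)] $f(x)<\alpha$ for every eventually zero $x\in\alpha^\omega$;
\item[(b)] for $y<\alpha$ and rational $q$, if $d(y,f(x))<q$ for some
$x\in U$, then the same holds for some $x\in U\cap\alpha^\omega$.
\end{enumerate}
By Lemma \ref{guess} there is a strictly increasing $c\in U$ with all its
values in $E$. We claim that for every $n$,
\begin{equation}\label{rate}
\frac{t^n}{2K}\le d\bigl(f(c),Y_{c(n)}\bigr)\le Kt^n.
\end{equation}
Put $\alpha=c(n)$. The sequence $c\rest n$ followed by zeros has distance
$t^n$ from $c$, and by (a) its image lies in $Y_\alpha$. This gives the
upper bound. For the lower bound, let $y<\alpha$ and let $q>d(y,f(c))$ be
rational. By (b) there is $x\in U\cap\alpha^\omega$ with $d(y,f(x))<q$.
Since $x(n)<\alpha=c(n)$, the distance between $x$ and $c$ is at least
$t^n$. Thus $t^n/K\le d(f(x),f(c))<2q$, and \eqref{rate} follows.

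Taking $n$-th roots in \eqref{rate}, we get
\[
t=\lim_{n\to\infty}d\bigl(f(c),Y_{c(n)}\bigr)^{1/n}.
\]
So $t$ is determined by the pair $(c,f(c))\in U\times Y$. There are
$\lambda$ such pairs, whence $|T(Y)|\le\lambda$. For the last assertion of
the theorem, choose $t\in(0,1)$ outside $\bigcup_{i<\kappa}T(Y_i)$, a set
of cardinality at most $\kappa\cdot\lambda<2^{\aleph_0}$.
\end{proof}

The representation theorem which concludes \cite{KS} also follows, with
$(0,1)$ in place of $\mathcal P(\mathbb N)$.

\begin{corollary}
On metric spaces of cardinality $\lambda$, the map $T$ turns bi-Lipschitz
embeddability into inclusion. Its values on ultrametric spaces are cofinal
among the subsets of $(0,1)$ of cardinality at most $\lambda$.
\end{corollary}

\begin{proof}
Bi-Lipschitz embeddings can be composed, so $T$ preserves order. Given a
nonempty $J\su(0,1)$ with $|J|\le\lambda$, let $Y$ be the disjoint union of
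the spaces $U_t$, $t\in J$, with distance $1$ between points of different
pieces. Then $Y$ is ultrametric, $|Y|=\lambda$ and $J\su T(Y)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Banach} S. Banach. \emph{Th\'eorie des op\'erations lin\'eaires},
Monografie Matematyczne 1, Warsaw, 1932.

\bibitem{Baumgartner} J. E. Baumgartner. \emph{Almost-disjoint sets, the
dense set problem and the partition calculus}, Ann. Math. Logic 9 (1976),
401--439.

\bibitem{GK} S. Geschke and M. Kojman. \emph{Metric Baumgartner theorems
and universality}, Math. Res. Lett. 14 (2007), 215--226.

\bibitem{KSorders} M. Kojman and S. Shelah. \emph{Nonexistence of universal
orders in many cardinals}, J. Symbolic Logic 57 (1992), 875--891.

\bibitem{KS} M. Kojman and S. Shelah. \emph{Almost isometric embedding
between metric spaces}, Israel J. Math. 155 (2006), 309--334. References
are to the preprint version, arXiv:math/0406530.

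\bibitem{McShane} E. J. McShane. \emph{Extension of range of functions},
Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{SW} J. Schilhan and T. Weinert. \emph{Wetzel families and the
continuum}, arXiv:2310.19473.

\bibitem{CA} S. Shelah. \emph{Cardinal arithmetic}, Oxford Logic Guides 29,
Oxford University Press, 1994.

\bibitem{Stone} A. H. Stone. \emph{On $\sigma$-discreteness and Borel
isomorphism}, Amer. J. Math. 85 (1963), 655--666.

\end{thebibliography}
\end{document}
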